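# A Relative Error Bound for Chaotic Tunnelling Rates and Anti-Scarred States

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the splitting of a highly excited doublet in a reflection-symmetric double well is given by a complex-orbit matrix element with a *relative* error of order $\hbar$. The only other error is exponentially smaller than the mean splitting, so the result reaches states whose tunnelling is suppressed beyond every power of $\hbar$. The matrix element is the non-central formula of Creagh and Whelan, with each surface of section averaged over a distance $\sqrt\hbar$. The potential is assumed analytic near a nondegenerate bounce orbit and its real extension, and exponentially close doublets are summed. The relative error is shown to be $O(\hbar)$ for almost all states of an ergodic well, and for a positive fraction of states whatever the dynamics. We also find the range of the simpler Gaussian formula. It holds while the logarithm of the rescaled splitting is $o(\hbar^{-1/3})$, and an example shows that this exponent is sharp.

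## 1 Introduction

The splitting of a doublet in a one-dimensional double well is fixed by an action and a period. In a chaotic well it fluctuates from state to state. One then looks for a formula which takes the wavefunction in the allowed region as input and supplies everything else from classical mechanics. Such a formula was found by Creagh and Whelan [1], referred to below as CW, who built on work of Auerbach and Kivelson [2] and of Wilkinson and Hannay [3]. It has a Gaussian form, which uses only the linearised motion about the bounce orbit, and a non-central form, which uses the neighbouring complex orbits in full. It underlies the statistical theory of chaotic tunnelling [4–6], and there is a related construction for reactive scattering [7].

The derivation in CW is formal, and its errors are naturally measured against the mean splitting. They are therefore not controlled for an anti-scarred state, whose splitting is the small residue of a large cancellation. CW observed numerically that the Gaussian form overestimates such splittings and that the non-central form does better. They expected the troublesome states to be rare, but ergodicity is not known to imply this. Ergodicity constrains a wavefunction on classical scales, whereas tunnelling probes a single Planck cell. Even an expansion to all orders in $\hbar$, with error measured against the mean, would leave open whether the formula is right for most states.

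Rigorous asymptotic formulas have mainly concerned states near the bottom of the wells [8,9], and lower bounds for excited states in reflection-symmetric wells are given in [10]. For highly excited states the closest work is that of Martinez [11], extended to resonances in [12]; see also [13]. It gives bounds with the correct exponent, under a condition on the size of the state near the end of the tunnelling path. We know of no published result which determines the splitting of a typical ergodic state up to a factor tending to one.

In this paper we prove such a result. If $K_0$ is the imaginary action of the bounce orbit and $\mathcal M_n$ is the matrix element written out in Eq. (19), an isolated doublet satisfies

$$
\Delta E_n=\mathcal M_n\,\big(1+O(\hbar)\big)+O\big(e^{-(K_0+c)/\hbar}\big),\qquad c>0. \tag{1}
$$

The last term is small enough that ergodicity does suffice to discard it for almost every state. The main step is an inequality showing that corrections to a wavepacket amplitude undergo the same cancellation as the leading term. This inequality is in the spirit of Sjöstrand's analytic calculus [14], but we prove it directly.

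Section 2 gives the hypotheses, and section 3 derives Eq. (1). In section 4 we count the states for which its last term can be dropped. The Gaussian formula is treated in section 5, and section 6 shows where it fails.

## 2 The Bounce Orbit and the One-Well States

Let $H=-\tfrac12\hbar^2\nabla^2+V(q)$ on $\mathbb R^d$, $d\ge2$. The potential is smooth and invariant under reflection $\sigma$ in the plane $q_1=0$, which we call the mirror. Points of the mirror are written $(0,z)$, with $z\in\mathbb R^m$ and $m=d-1$. We fix a compact energy interval $I$ of positive length and make three assumptions for all $E$ in a neighbourhood of it.

**(H1)** The set $V\le E$ consists of a compact well $U$ in $q_1>0$ and its mirror image. Moreover $\nabla V\ne0$ on $\partial U$, and $\liminf_{|q|\to\infty}V>E$.

Let $D(q)$ be the Agmon distance from $q$ to $U$, the infimum of $\int\sqrt{2(V-E)_+}\,|dq|$ over paths joining them. Call its minimum on the mirror $K_0/2$, and place the origin of $z$ where the minimum occurs.

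**(H2)** The minimum is unique and nondegenerate:
$$
D(0,z)\ge K_0/2+c\min(|z|^2,1). \tag{2}
$$
It is realised by half of the bounce orbit. This is a solution $\gamma(\tau)$ of $\ddot\gamma=\nabla V$ with $\dot\gamma^2/2=V-E$, which leaves the mirror normally at $\tau=0$ and first reaches $\partial U$, at rest, at a point $P=\gamma(\tau_*)$.

The real trajectory released from rest at $P$ is the real extension of the bounce orbit. We follow it for a time $t_0$ to any point $q_0$ where its speed $v$ is nonzero. About $q_0$ we use cartesian coordinates $(x,y)\in\mathbb R\times\mathbb R^m$, with the $x$-axis pointing back along the trajectory.

**(H3)** $V$ is real analytic near $\gamma$ and near this segment of the real extension. Both curves depend continuously on $E$.

Throughout, $C$ and $c$ are positive constants which may change from line to line. They do not depend on the state or on $\hbar$, which is assumed small, and by compactness they are uniform on $I$.

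To define one-well states, choose $a>0$ so that the slab $|q_1|\le2a$ is forbidden at all the energies considered. Add to $V$ a bounded smooth $V_f\ge0$, supported in $q_1\le-a$, which makes all of $q_1\le0$ forbidden. Let $u_n$ be real orthonormal eigenfunctions of $H+V_f$, with energies $E_n$ in increasing order. Let $E_n^\pm$ be the $n$th even and odd levels of $H$, and put

$$
\Delta E_n=E_n^--E_n^+,\qquad Y_n=\hbar^{-d}e^{K_0/\hbar}\Delta E_n .
$$

Classical quantities are evaluated at $E=E_n$. Up to a classical factor, $Y_n$ is the rescaled splitting of CW.

We use two standard facts [8,15,16]. The first is Weyl's law: $(2\pi\hbar)^d$ times the number of $E_n$ in an interval tends to the corresponding phase space volume. The second is Agmon's estimate: for every $\epsilon>0$,

$$
\int e^{2\min(D,K_0)/\hbar}\big(|\hbar\nabla u_n|^2+(1+|V|)u_n^2\big)\,dq\le C_\epsilon e^{\epsilon/\hbar}. \tag{3}
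$$

The corresponding pointwise bounds hold on compact sets.

## 3 Derivation of the Matrix Element and Its Error

We call a term *negligible* if it is $O(e^{-c/\hbar})$ once the natural exponential has been removed. That exponential is $e^{-K_0/\hbar}$ for a splitting and $e^{-K_0/2\hbar}$ for a wavefunction on the mirror.

### 3.1 Herring's formula for a cluster

The first step is the usual reduction to a flux [8,17], which we include in order to keep track of the remainder. The functions $v_n=(u_n\pm\sigma u_n)/\sqrt2$ have residuals $r_n=(H-E_n)v_n$ made of $V_fu_n$ and its mirror image. Since $D\ge K_0/2+c$ on the support of $V_f$, there is a $c_1>0$ with

$$
\|r_n\|\le e^{-(K_0/2+c_1)/\hbar},\qquad |E_n^\pm-E_n|\le e^{-c_1/\hbar}.
$$

The second bound follows from the min–max principle, on cutting off the eigenfunctions of either operator inside the slab.

Fix $c_0=c_1/2$. A *cluster* is a maximal run of levels $E_n$ whose successive gaps are less than $e^{-c_0/\hbar}$, and a level is *isolated* if it forms a cluster by itself. A cluster has $O(\hbar^{-d})$ members, so its width is exponentially small.

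In either parity, let $\Pi$ project onto the eigenstates of $H$ whose indices lie in a given cluster. Then $\|(1-\Pi)v_n\|\le2e^{c_0/\hbar}\|r_n\|$, and the $\Pi v_n$ form a basis of its range with Gram matrix $G=1+O(e^{-c/\hbar})$. In this basis,

$$
\sum E_n^\pm=\sum E_n+\operatorname{Tr}G^{-1}R,\qquad
R_{ln}=\langle\Pi v_l,r_n\rangle=\langle v_l,r_n\rangle+O(e^{-(K_0+c_1)/\hbar}).
$$

Because $D(q)+D(\sigma q)\ge K_0$, Eq. (3) gives $R_{ln}=O(e^{-(K_0-\epsilon)/\hbar})$. We may therefore replace $G$ by $1$. Subtracting the two parities leaves $2\sum\langle\sigma u_n,V_fu_n\rangle$, and Green's identity on $q_1<0$ turns this into

$$
\sum\Delta E_n=\sum 2\hbar^2\int u_n\,\partial_{q_1}u_n\Big|_{q_1=0}dz+O(e^{-(K_0+c)/\hbar}). \tag{4}
$$

By Eqs. (2) and (3) and the divergence theorem, the flux outside any fixed neighbourhood of $z=0$ is negligible. We now consider a single term and drop the label $n$.

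### 3.2 A bound on wavepacket amplitudes

We will write $u(0,z)$ as the overlap of $u$ with a wavepacket, and then slide the packet into the well. A packet has the form $b\,e^{-\Phi/\hbar}$, where $b(z,q)$ and $\Phi(z,q)$ are holomorphic near a real centre $(0,q_b)$ on the orbit. With $\nabla$ acting on $q$, put

$$
\eta=\partial_z\Phi,\qquad \rho=V-E-\tfrac12(\nabla\Phi)^2,\qquad
J=\det\Big[-\frac{\partial(\rho,\eta)}{\partial q}\Big],\qquad
\mathcal L=\nabla\Phi\cdot\nabla+\tfrac12\nabla^2\Phi .
$$

Then

$$
(H-E)\big(be^{-\Phi/\hbar}\big)=\big(\rho b+\hbar\mathcal Lb-\tfrac12\hbar^2\nabla^2b\big)e^{-\Phi/\hbar}. \tag{5}
$$

We call $\Phi$ *admissible* if it meets two conditions.

**(A1)** At the centre, $\eta=0$, $\rho=0$ and $J\neq0$. Thus $w=(z,\eta,\rho)$ is a holomorphic coordinate system vanishing there.

**(A2)** For real $(z,q)$ near the centre,
$$\operatorname{Re}\Phi+D(q)\ge K_0/2+c\big(|z|^2+|q-q_b|^2\big).$$

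Let $\chi_r(q)=\chi((q-q_b)/r)$, where $\chi$ is a smooth cutoff supported in the unit ball and equal to one on the ball of radius $1/2$. Define

$$
F[b](z)=e^{K_0/2\hbar}\int\chi_r\,b\,e^{-\Phi/\hbar}\,u\,dq,\qquad N[b]=\|F[b]\|,
$$

where the norm is that of $L^2$ on the cube $|z_j|\le r$.

Let $M$ be the $L^2$ norm of $e^{D/\hbar}u$ on a fixed neighbourhood of $q_b$, and write $\epsilon_r=Me^{-cr^2/\hbar}$. By (A2), regions where $|z|$ or $|q-q_b|$ exceeds $r/2$ contribute $O(\epsilon_r)\sup|b|$. Enlarging the cutoff or the cube therefore changes $F[b]$ by only this amount. For fixed $r$, Eq. (3) makes $\epsilon_r$ negligible. If $q_b$ is interior to the well we can take $M\le1$.

**Assertion 1.** *For an admissible phase there are constants $\lambda$, $C$ and $r_0$ such that, whenever $\sqrt\hbar\le r\le r_0$,*
$$
N[b]\le C\,|b|_r\,\big(N[1]+\epsilon_r\big). \tag{6}
$$
*Here $b$ is any function holomorphic on the complex ball of radius $\lambda r$ about the centre, and $|b|_r$ is the supremum of $|b|$ there.*

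*Proof.* We find the effect of multiplying $b$ by each coordinate. Let $\|b\|_\infty$ be the supremum on the complex region $|z_j|\le4r$, $|q-q_b|\le2r$. On this region every component of $w$ is at most $C_0r$ in modulus.

Clearly $N[z_jb]\le rN[b]$.

For $\rho$, we integrate Eq. (5) against $\chi_ru$ and use $(H-E)u=0$. Derivatives of the cutoff carry a factor $O(\hbar/r)=O(r)$, so

$$
F[\rho b]=-\hbar F[\mathcal Lb]+\tfrac12\hbar^2F[\nabla^2b]+O(r\|b\|_\infty\epsilon_r). \tag{7}
$$

For $\eta$ we have $F[\eta_jb]=\hbar F[\partial_{z_j}b]-\hbar\partial_{z_j}F[b]$, and we claim that

$$
\hbar\|\partial_{z_j}F[b]\|\le Cr\big(N[b]+\|b\|_\infty\epsilon_r\big). \tag{8}
$$

Hold the other components of $z$ real. Since $|\eta|\le Cr$, condition (A2) bounds $F[b]$ by $CM\|b\|_\infty e^{Cr^2/\hbar}$ on the disc $|z_j|\le4r$. Let $Q$ be its Taylor polynomial in $z_j$ of degree $k=\lceil C'r^2/\hbar\rceil$, with $C'$ large. Then $Q$ approximates $F[b]$ to $O(\|b\|_\infty\epsilon_r)$ on $|z_j|\le2r$. On $|z_j|\le r$ the derivatives agree to $1/r$ times this. Expansion in Legendre polynomials gives

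$$
\int_{-2r}^{2r}(4r^2-t^2)|Q'|^2dt\le k(k+1)\int_{-2r}^{2r}|Q|^2dt .
$$

Now $\hbar k/r\le Cr$, and $F[b]$ is $O(\|b\|_\infty\epsilon_r)$ for real $r\le|z_j|\le2r$. Integrating over the other components proves Eq. (8).

Next let $R=\lambda_0r$, with $\lambda_0\ge2C_0$, and set

$$
\nu=\sup_\alpha N[w^\alpha]/R^{|\alpha|}.
$$

This is finite, since $N[w^\alpha]\le CM(C_0r)^{|\alpha|}$. For $b=\sum b_\alpha w^\alpha$ we have $N[b]\le\nu\|b\|_R$, where $\|b\|_R=\sum|b_\alpha|R^{|\alpha|}$ is a submultiplicative norm.

Take $|\alpha|=k\ge1$ and write $w^\alpha=w_jw^\beta$. In the coordinates $w$, the operators $\partial_{z_j}$, $\mathcal L$ and $\nabla^2$ have holomorphic coefficients. For small $R$, the first two therefore send $w^\beta$ to functions of norm at most $CkR^{k-2}$. The third gives norm at most $Ck^2R^{k-3}$. The three estimates above now yield

$$
\frac{N[w^\alpha]}{R^k}\le C\Big(\frac rR+\frac{\hbar k}{R^2}+\frac{\hbar^2k^2}{R^3}\Big)\nu+C\epsilon_r .
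$$

Choose $\lambda_0$ large, $\delta$ small, and then $r_0$ small. The coefficient of $\nu$ is then at most $1/2$ for $k\le\delta R^2/\hbar$. For larger $k$ the crude bound gives $N[w^\alpha]/R^k\le CM2^{-k}\le C\epsilon_r$.

Hence $\nu\le N[1]+\nu/2+C\epsilon_r$. Cauchy's inequalities on the polydisc of radius $2R$ give $\|b\|_R\le C|b|_r$ for suitable $\lambda$, and Eq. (6) follows. ∎

In particular, a fixed holomorphic amplitude $a$ satisfies

$$
\big\|F[a]-a(0,q_b)F[1]\big\|\le Cr\big(N[1]+\epsilon_r\big). \tag{9}
$$

If $a(0,q_b)\ne0$ and $r$ is small and fixed, $N[a]$ and $N[1]$ are therefore comparable, up to negligible terms.

### 3.3 Deforming the wavepacket

Assertion 1 lets us move a packet using leading-order amplitudes alone, at a cost proportional to the overlap itself.

**Assertion 2.** *Let $\Phi_s$, $0\le s\le1$, be uniformly admissible, with the phase and its centre continuous and piecewise smooth in $s$. Suppose that*
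$$
\partial_s\Phi=\mu\rho \tag{10}
$$
*with $\mu$ holomorphic and bounded. Let $a_s=f(w)\sqrt J$, continued in $s$, where $f$ is a fixed holomorphic function with $f(0)\ne0$. Then, for small fixed $r$,*
$$
\big\|F_1[a_1]-F_0[a_0]\big\|\le C\hbar N_1[1]+O(e^{-c/\hbar}), \tag{11}
$$
*and the $N_s[1]$ are mutually comparable up to negligible terms.*

*Proof.* The motion of the cutoff has a negligible effect. Up to negligible terms, Eq. (7) therefore gives

$$
\partial_sF[a]=F[\partial_sa-\mu\rho a/\hbar]=F[T]-\tfrac12\hbar F[\nabla^2(\mu a)],
\qquad T=\partial_sa+\mathcal L(\mu a).
$$

We show that $T$ vanishes on $\rho=0$. Let $X=\mu\nabla\Phi$ and $\mathcal D=\partial_s+X\cdot\nabla$. Differentiating Eq. (10) gives

$$
\mathcal D\eta=\rho\,\partial_z\mu,\qquad \mathcal D\rho=-\rho\,\nabla\Phi\cdot\nabla\mu .
$$

Thus $\mathcal Df=0$ on $\rho=0$. Taking the Lie derivative of $d\rho\wedge d\eta_1\wedge\dots\wedge d\eta_m$ at fixed $z$, we also find that on $\rho=0$

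$$
\partial_sJ+\nabla\cdot(JX)=-J\,\nabla\Phi\cdot\nabla\mu .
$$

Since $2aT=\partial_sa^2+\nabla\cdot(a^2X)+a^2\nabla\Phi\cdot\nabla\mu$, the claim follows.

As $\rho$ is a coordinate, $T=\rho b$ with $b$ holomorphic and bounded. Eqs. (6), (7) and (9) then give

$$
\|\partial_sF[a]\|\le C\hbar\|F[a]\|+O(e^{-c/\hbar}).
$$

Gronwall's inequality and Eq. (9) complete the proof. ∎

### 3.4 From the mirror to the well

We now construct a family satisfying Eq. (10), in four stages.

**Under the barrier.** Let $\Phi_\tau(Z,q)$ be the action $\int(\dot q^2/2+V-E)\,d\tau$ of the solution of $\ddot q=\nabla V$ which runs close to $\gamma$ from $Z$ to $q$ in time $\tau$. It is holomorphic, with $\det\Phi_{Zq}\ne0$, provided $\gamma(\tau)$ is not conjugate to $\gamma(0)$. We check this for $0<\tau\le\tau_*$.

In the forbidden region the action of a path is at least its Agmon length. The second variation about $\gamma$ is therefore nonnegative for variations which are tangent to the mirror at $0$ and vanish near $\tau_*$. By density it suffices that they vanish at $\tau_*$.

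Suppose a Jacobi field $\xi$ vanishes at $0$ and at $\tau$. Extended by zero, it is a null vector of this nonnegative form. If $\tau<\tau_*$ it can have no corner, so $\xi=0$. If $\tau=\tau_*$, the natural boundary condition makes $\dot\xi(0)$ normal to the mirror. The conserved quantity $\dot\gamma\cdot\dot\xi-\nabla V\cdot\xi$ vanishes at $\tau_*$, so the normal component of $\dot\xi(0)$ vanishes too. Again $\xi=0$.

Now set $Z=(0,z)$ and take the centre at $q_b=\gamma(\tau)$. The Hamilton–Jacobi equation is $\partial_\tau\Phi=\rho$, which has the form (10). By conservation of energy, the normal velocity at the mirror is

$$
-\Phi_{Z_1}=p(w),\qquad p(z,\eta,\rho)=\sqrt{2\big(V(0,z)-E-\rho\big)-\eta^2}.
$$

Differentiating this relation in $q$ gives $J=p\det(-\Phi_{Zq})\ne0$, which proves (A1).

For $\tau<\tau_*$ the neighbouring real trajectories stay in the forbidden region, so

$$
\mathcal G:=\Phi_\tau+D(q)-K_0/2\ \ge\ D(0,z)-K_0/2\ \ge\ c|z|^2. \tag{12}
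$$

At fixed $q$, $\mathcal G$ is a nonnegative function of $(\tau,z)$ with bounded second derivatives and gradient $(\rho,\eta)$. A short step down this gradient shows that $\mathcal G\ge c(\rho^2+|\eta|^2)$, which is Glaeser's inequality. Thus $\mathcal G\ge c|w|^2$. This is (A2), uniformly on compact subintervals of $(0,\tau_*)$.

We start the family at a small time $\tau_1$, with the two amplitudes

$$
a^\pm=p^{\pm1/2}\sqrt J .
$$

Here $a^-$ is the Van Vleck amplitude $\sqrt{\det(-\Phi_{Zq})}$ and $a^+=pa^-$. Appendix A shows that, up to negligible terms,

$$
\begin{aligned}
u(0,z)&=(2\pi\hbar)^{-d/2}e^{-K_0/2\hbar}\,F[a^-+\hbar b^-],\\
\hbar\,\partial_{q_1}u(0,z)&=(2\pi\hbar)^{-d/2}e^{-K_0/2\hbar}\,F[a^++\hbar b^+],
\end{aligned} \tag{13}
$$

with $b^\pm$ holomorphic and bounded uniformly in $\hbar$.

**The turning point.** Near $P$, trajectories can enter the well and Eq. (12) may fail. It still holds on the real hypersurface $\rho=0$, since those trajectories have energy $E$ and so remain in $V\ge E$.

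Consider $\tau=\tau_*$, where the centre $(0,P)$ is a critical point of $\Phi$. On $\rho=0$ we have $V-E=(\nabla\Phi)^2/2=O(|w|^2)$, so $D=O(|w|^3)$ by appendix B. Eq. (12) then shows that the Hessian of $\Phi$, restricted to $d\rho=0$, is at least $c|dz|^2$. A null vector of this semidefinite form has $dz=0$ and is orthogonal, in the form, to the whole hyperplane. The hyperplane contains all $z$-directions, because $d\rho=\nabla V\cdot dq$ at the centre. The null vector therefore has $d\eta=0$ as well, and it vanishes by (A1).

The restricted Hessian is thus positive definite. For large $\kappa_0$, so is the full Hessian of $\Phi+\kappa_0\rho^2$. We accordingly replace the phase by

$$
\Psi_\tau=\Phi_\tau+\kappa(\tau)\rho^2,
$$

where $\kappa$ rises smoothly from $0$ to $\kappa_0$ on $[\tau_*-2\delta,\tau_*-\delta]$. The function $\rho$ belonging to $\Psi$ is

$$
\rho\,\big(1-2\kappa\nabla\Phi\cdot\nabla\rho-2\kappa^2\rho(\nabla\rho)^2\big).
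$$

Wherever $\kappa\neq0$ we have $\nabla\Phi=O(\delta)$ at the centre, so the bracket is nonzero there for small $\delta$. Hence (A1) and Eq. (10) persist. For $\tau\le\tau_*-\delta$, (A2) persists because $\Psi\ge\Phi$ at real points.

For $\tau_*-\delta\le\tau\le\tau_*$, appendix B gives

$$
D(q)\ge D(\gamma)-\dot\gamma\cdot(q-\gamma)-C\delta|q-\gamma|^2,\qquad\gamma=\gamma(\tau). \tag{14}
$$

The linear term cancels that of $\Psi_\tau$. For small $\delta$ the quadratic term is dominated by the positive Hessian of $\Psi_\tau$. So (A2) holds uniformly up to $P$.

**The real extension.** Starting from $\Psi_{\tau_*}$, solve $\partial_t\Phi=i\rho$ for $0\le t\le t_0$. This is the real-time Hamilton–Jacobi equation for the action $i\Phi$. The centre follows the real extension, with $\dot q=i\nabla\Phi$. Along it $\operatorname{Re}\Phi=K_0/2$ and $\operatorname{Re}d\Phi=0$.

We use the basic lemma on Gaussian beams [18]: a real symplectic matrix maps the graph of a symmetric matrix with positive definite imaginary part to another such graph. Apply it in the variables $(z,q)$, with a Hamiltonian that does not involve $z$. It shows that no caustic forms at the centre and that the Hessian of $\operatorname{Re}\Phi$ stays positive definite. Since $D\ge0$, this gives (A2). The coordinates $w$ are constant along characteristics, which gives (A1).

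**The section.** At the centre at time $t_0$,

$$
\partial_t\rho=-\dot q\cdot\nabla V-i\,\dot q\cdot\Phi_{qq}\,\dot q ,
$$

whose imaginary part is nonzero. We can therefore solve $\rho=0$ for a complex time $t(z,q)$ near $t_0$, and define

$$
S(z,q)=\Phi_{t(z,q)}(z,q).
$$

The term $\kappa\rho^2$ does not alter characteristics with $\rho=0$. Hence $iS$ is the action of the complex trajectory of energy $E$ joining $(0,z)$ to $q$. It obeys $(\nabla S)^2/2=V-E$, and at the centre

$$
S_z=0,\qquad S_y=0,\qquad S_x=iv,\qquad S_{zx}=0 . \tag{15}
$$

Since $t(z,q)$ is a nondegenerate critical point in $t$, we can write $\Phi_{t_0}=S+g^2/2$. The function $g$ is holomorphic, with $g=0$ and $g_x\ne0$ at the centre.

For any $g$ with these properties, the phase $S+g^2/2$ has

$$
\rho=-g\,\big(\nabla S\cdot\nabla g+\tfrac12g(\nabla g)^2\big),
$$

which is $g$ times a nonvanishing factor. Every deformation among such $g$ therefore satisfies Eq. (10). At the centre $J$ is a nonzero multiple of $\det S_{zy}$, so (A1) is preserved as well.

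It remains to preserve (A2). Write $dg=\alpha+i\beta$ at the centre, with $\alpha$ and $\beta$ real, and let $B$ be the Hessian of $\operatorname{Re}S$. We know that $B+\alpha^2-\beta^2$ is positive definite. It remains so as we interpolate linearly from $g$ to the linear function $\alpha$.

Since $\operatorname{Re}dS=0$ along the real extension, the $x$-direction lies in the kernel of $B$. Also $B$ is positive definite on the hyperplane $\alpha=0$, which is complementary to that direction. It follows that $B+\alpha'^2$ is positive definite for every real $\alpha'$ with $\alpha'_x\neq0$. A second linear interpolation therefore takes $g$ to $x$ or $-x$. The final phase is

$$
\Phi=S(z,q)+x^2/2 . \tag{16}
$$

### 3.5 The matrix element

From here on $F$ refers to the phase (16), and we write

$$
N=N[1],\qquad \Lambda=2\hbar(2\pi\hbar)^{-d}e^{-K_0/\hbar}.
$$

Near the centre $\rho=0$ means $x=0$, and there $J=\pm S_x\det S_{zy}$. Up to a common constant phase, the amplitudes $a^\pm$ therefore agree on $\rho=0$ with

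$$
\tilde a^\pm=\big(p(z,S_z,0)^{\pm1}S_x\det S_{zy}\big)^{1/2}.
$$

By Eqs. (6) and (7), using $\tilde a^\pm$ instead costs $O(\hbar N)$ and a negligible term. Combining this with Eqs. (6), (11) and (13), we obtain

$$
2\hbar^2\int u\,\partial_{q_1}u\,dz=\Lambda\Big(\big\langle F[\tilde a^-],F[\tilde a^+]\big\rangle+O(\hbar N^2)+O(e^{-c/\hbar})\Big). \tag{17}
$$

By Eq. (9), the inner product is $|J_0|N^2(1+O(r))$ up to a negligible term, where $J_0$ is the value of $J$ at the centre.

The last step is the integral over $z$. Let $S^*(z,q)=\overline{S(\bar z,\bar q)}$ and define

$$
K(q,q')=\operatorname*{stat}_z\,\big[S^*(z,q)+S(z,q')\big], \tag{18}
$$

the value at the stationary point near $z=0$. This point is nondegenerate because $\operatorname{Re}S_{zz}>0$. There the two half-orbits join smoothly at the mirror. Thus $iK$ is the action of the complex orbit from $q'$ to $\sigma q$ used by CW, and $K(q_0,q_0)=K_0$.

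Keep the $z$-cube fixed and shrink the radius $r$ of the cutoff in $q$, at negligible cost. For complex $q,q'$ near $q_0$ we may translate the cube to pass through the stationary point, again at negligible cost, and apply Laplace's method.

At the stationary point $S_z^*=-S_z$, so the factors $p^{\pm1/2}$ cancel. Also $K_{yy'}=-S^*_{yz}(S^*_{zz}+S_{zz})^{-1}S_{zy'}$. Up to negligible terms, it follows that

$$
\begin{aligned}
\int(\tilde a^-)^*\,\tilde a^+e^{-(S^*+S)/\hbar}dz&=(2\pi\hbar)^{m/2}(g_0+\hbar g_1)\,e^{-K/\hbar},\\
\int e^{-(S^*+S)/\hbar}dz&=(2\pi\hbar)^{m/2}g_2\,e^{-K/\hbar},
\end{aligned}
$$

where $g_0=\sqrt{K_xK_{x'}\det(-K_{yy'})}$ is positive at the centre. The functions $g_1$, $g_2$ and $1/g_2$ are holomorphic and uniformly bounded on a neighbourhood that does not depend on $r$.

The correction $g_1$ must not be estimated by its absolute value, since that would lose the cancellation. Instead we expand

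$$
g_1/g_2=\sum b_{\alpha\beta}\,(q-q_0)^\alpha(q'-q_0)^\beta,\qquad |b_{\alpha\beta}|\le C^{1+|\alpha|+|\beta|},
$$

and use the second integral in reverse. Up to a negligible term, the contribution of $g_1$ to the inner product becomes

$$
\hbar\sum b_{\alpha\beta}\big\langle F[(q-q_0)^\alpha],F[(q-q_0)^\beta]\big\rangle .
$$

By Assertion 1 the inner products here are at most $C(\lambda r)^{|\alpha|+|\beta|}(N+\epsilon_r)^2$. For small $r$ the series converges, and the contribution is $O(\hbar)(N+\epsilon_r)^2$.

The contribution of $g_0$, multiplied by $\Lambda$, is the matrix element

$$
\boxed{\ \mathcal M_n=\frac{2\hbar}{(2\pi\hbar)^{(d-1)/2}}\iint dq\,dq'\;\theta(q)\theta(q')\,
\sqrt{K_xK_{x'}\det(-K_{yy'})}\;e^{-K(q,q')/\hbar}\,u_n(q)u_n(q')\ } \tag{19}
$$

where

$$
\theta(q)=(2\pi\hbar)^{-1/2}e^{-x^2/2\hbar}\chi_r(q).
$$

Its kernel is Hermitean, so $\mathcal M_n$ is real. We have shown that $\mathcal M_n$ also has the form of the right side of Eq. (17). In particular,

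$$
C^{-1}\Lambda N^2-e^{-(K_0+c)/\hbar}\le\mathcal M_n\le C\Lambda N^2+e^{-(K_0+c)/\hbar}. \tag{20}
$$

The error $\hbar\Lambda N^2$ is therefore at most $C\hbar\mathcal M_n$ plus a negligible term. Summing over a cluster and using Eq. (4), we arrive at the main result.

**Assertion 3.** *Assume (H1)–(H3), and fix a sufficiently small cutoff radius in Eq. (19). There are $C,c>0$ such that, for small $\hbar$ and every cluster meeting $I$,*
$$
\Big|\sum\Delta E_n-\sum\mathcal M_n\Big|\le C\hbar\,\Big|\sum\mathcal M_n\Big|+e^{-(K_0+c)/\hbar}. \tag{21}
$$
*For an isolated level this is Eq. (1).*

Nothing has been assumed about the state, and the dynamics in the well may be regular, mixed or chaotic. The kernel in Eq. (19) is the Van Vleck kernel of CW, and $K_xK_{x'}$ is the product of the normal velocities at the two ends. The difference lies in how the wave travelling towards the barrier is selected. CW do this with a velocity operator on a sharp section. Here it is done by the Gaussian average over $x$, which suppresses the opposite wave exponentially.

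## 4 Ergodicity and the Fraction of States Covered

Eq. (21) is a pure relative bound unless the matrix element is exponentially smaller than $e^{-K_0/\hbar}$. We now show that such a state must avoid a region of phase space of classical size. This mechanism was identified by Martinez [11]; see also [12]. Assertion 1 gives a short proof in the uniform form needed here.

Let $\mathcal S$ be the part of phase space over the right well with energy in $I$. Let $\zeta_0(E)=(q_0,p_0)$, where $p_0$ has length $v$ and points along the $x$-axis.

**Assertion 4.** *For every $\delta>0$ there is an open set $\mathcal U\subset\mathcal S$, containing $\zeta_0(E)$ for all $E$ interior to $I$, such that*
$$
\liminf_{\hbar\to0}\frac{\#\{n:E_n\in I,\ \mathcal M_n\ge e^{-(K_0+\delta)/\hbar}\}}{\#\{n:E_n\in I\}}\ \ge\ \frac{\operatorname{vol}\Omega}{\operatorname{vol}\mathcal S}\ >0 ,
$$
*where $\Omega$ is the union of the trajectories meeting $\mathcal U$. Consequently a positive fraction of the levels in $I$ lie in clusters for which*
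$$
\sum\Delta E_n=\big(1+O(\hbar)\big)\sum\mathcal M_n . \tag{22}
$$
*If the motion in the well is ergodic for almost every $E\in I$, this fraction tends to one.*

*Proof.* Call $n$ exceptional if $\mathcal M_n<e^{-(K_0+\delta)/\hbar}$. By Eq. (20), an exceptional state has $N\le e^{-\delta'/\hbar}$ for some $\delta'>0$.

Take a smaller fixed radius $r$, and let $A=\Phi_{qq}(0,q_0)$, so that $\operatorname{Re}A>0$. For real $(\bar q,\bar p)$ within $r^2$ of $\zeta_0(E_n)$, put

$$
b(q)=\exp\frac1\hbar\Big[\Phi(0,q)-\Phi(0,q_0)-\tfrac12(q-\bar q)\cdot A(q-\bar q)-i\bar p\cdot(q-q_0)\Big].
$$

The bracket is $O(r^3)$ on the ball of radius $\lambda r$. Assertion 1 therefore gives

$$
N[b]\le Ce^{Cr^3/\hbar}\big(e^{-\delta'/\hbar}+e^{-cr^2/\hbar}\big),
$$

with constants independent of $r$. The gradient of $F[b]$ on the cube is at most $\Gamma=C\hbar^{-1}e^{Cr^3/\hbar}$. Comparing $F[b](0)$ with its values on a small ball gives

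$$
|F[b](0)|\le C_r\big(N[b]+N[b]^{2/(m+2)}\,\Gamma^{m/(m+2)}\big).
$$

Fix $r$ small enough that this is exponentially small.

Up to a phase and a negligible term, $F[b](0)$ is the overlap of $u_n$ with a Gaussian wavepacket at $(\bar q,\bar p)$. The Husimi density of $u_n$, formed with these packets, is thus exponentially small within $r^2$ of $\zeta_0(E_n)$. Let $\mathcal U$ consist of the points whose energy $E$ is interior to $I$ and which lie within $r^2/2$ of $\zeta_0(E)$.

We use the following standard properties of Husimi densities of eigenfunctions [16]. Against test functions, and uniformly in $n$ as $\hbar\to0$, they concentrate on the energy shell, become invariant under the flow, and become independent of the shape of the Gaussian.

Sum the ordinary Husimi densities of the exceptional states and multiply by $(2\pi\hbar)^d$. By Bessel's inequality the result is at most one everywhere. Any weak limit is supported in $\mathcal S$, is invariant, and vanishes on $\mathcal U$. It therefore vanishes on $\Omega$, and

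$$
\limsup_{\hbar\to0}\,(2\pi\hbar)^d\,\#\{\text{exceptional }n\}\le\operatorname{vol}(\mathcal S\setminus\Omega).
$$

Weyl's law gives the stated fraction.

Now choose $\delta$ smaller than the constant $c$ in Eqs. (20) and (21). Any cluster containing a non-exceptional state then satisfies Eq. (22). In the ergodic case almost every trajectory meets $\mathcal U$, so $\Omega$ has full volume. ∎

The argument also applies to a mixed phase space. The fraction covered is then at least the relative volume of any chaotic sea whose trajectories come arbitrarily close to the real extension.

## 5 The Gaussian Approximation and Anti-Scarring

The Gaussian formula is obtained from Eq. (19) by freezing the amplitude at the centre and expanding $K$ to second order. Differentiating the eikonal equation shows that, to this order, the $x$-dependent part of $S$ is $i\beta$, with

$$
\beta(x,y)=vx-\frac xv\Big(\tfrac12V_x\,x+V_y\cdot y\Big),
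$$

where the derivatives of $V$ are taken at $q_0$. The $x$-integrals can then be absorbed into a wavefunction on the section,

$$
\psi_n(y)=\sqrt v\int\theta(x,y)\,e^{-i\beta/\hbar}\,u_n(x,y)\,dx .
$$

Let $\mathcal K(y,y')$ be the quadratic part of $K$ on $x=x'=0$. The result is

$$
\mathcal M_n^G=\frac{2\hbar\,e^{-K_0/\hbar}\sqrt{\det(-\mathcal K_{yy'})}}{(2\pi\hbar)^{(d-1)/2}}\iint\overline{\psi_n(y)}\;e^{-\mathcal K(y,y')/\hbar}\,\psi_n(y')\,dy\,dy'. \tag{23}
$$

This is the matrix element that CW rewrite as the overlap of a Wigner function with a Gaussian, here applied to the section wavefunction $\psi_n$.

**Assertion 5.** *Let $E_n\in I$ be isolated, and put $L=|\log\hbar|+|\log Y_n|$. If $\hbar L^3\le1$, then*
$$
\mathcal M_n^G=\Delta E_n\,\big(1+O(\hbar^{1/2}L^{3/2})\big). \tag{24}
$$

*Proof.* Since $Y_n\ge\exp(-\hbar^{-1/3})$, the exponential remainders in Eqs. (20) and (21) can be absorbed. These equations then give $N^2\ge c\hbar^{2d-1}Y_n$, and hence $N\ge ce^{-dL}$.

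Take the radius $r=(C_1\hbar L)^{1/2}$. The centre is inside the well, so $M\le1$. For large $C_1$ we have $\epsilon_r\le\hbar N$, and shrinking the cutoffs to this radius costs a relative error $O(\hbar)$. Eqs. (4), (9) and (17) give

$$
\Delta E_n=\Lambda|J_0|N^2\big(1+O(r)\big).
$$

Let $\Phi^{(2)}$ be the second-order Taylor polynomial of the phase (16), and let $F^G$ be the overlap formed with this phase and unit amplitude. An exact Gaussian integration over $z\in\mathbb R^m$ gives $\mathcal M_n^G=\Lambda|J_0|\,\|F^G\|^2$. Up to $O(\epsilon_r)$,

$$
F^G-F[1]=F\big[e^{(\Phi-\Phi^{(2)})/\hbar}-1\big].
$$

As $r^3/\hbar$ is bounded, the amplitude on the right is $O(r^3/\hbar)$ on the ball of radius $\lambda r$. Assertion 1 gives $\|F^G\|=N(1+O(r^3/\hbar))$. Since $r\le r^3/\hbar=C_1^{3/2}\hbar^{1/2}L^{3/2}$, Eq. (24) follows. ∎

Suppression of a splitting by any fixed power of $\hbar$ therefore leaves the Gaussian formula accurate, with relative error $O(\hbar^{1/2}|\log\hbar|^{3/2})$. More generally the formula is asymptotically exact when $|\log Y_n|=o(\hbar^{-1/3})$.

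## 6 An Explicit Example

To see that this range cannot be enlarged, consider

$$
V=(q_1^2-1)^4+\tfrac12y^2+y^3+y^4,\qquad 0<E<1,
$$

with the section at $q_1=1$. The transverse potential is a single nondegenerate well, the bounce orbit lies along $y=0$, and (H1)–(H3) hold.

Take $V_f$ to depend on $q_1$ alone, and label doublets by the product states $\varphi_j(q_1)\xi_k(y)$, with energies $E=e_j+\varepsilon_k$. Eq. (4) then holds for each doublet separately, because it reduces to the one-dimensional formula. Assertions 3 and 5 thus apply to these doublets whether or not there are accidental degeneracies.

Choose $k$ so that $\varepsilon_k/\hbar^{2/3}\to1$. Let $T$ be the period in the one-dimensional well, and let $\tau_0=2\tau_*=-dK_0/dE$. Since $\varepsilon_k^2/\hbar\to0$, one-dimensional WKB theory gives

$$
\Delta E\sim\frac{2\hbar}Te^{-K_0(e_j)/\hbar}\sim\frac{2\hbar}Te^{-(K_0(E)+\tau_0\varepsilon_k)/\hbar}.
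$$

In particular $L\sim\tau_0\hbar^{-1/3}$.

WKB theory also shows that $\psi_n$ is $\xi_k$ times a constant of modulus $T^{-1/2}(1+o(1))$, up to an exponentially small cutoff error. The linearised transverse motion is generated by $h=(p_y^2+y^2)/2$, and the net time of the orbit is $-i\tau_0$. The kernel in Eq. (23) is therefore $2\hbar e^{-K_0/\hbar}$ times that of $e^{-\tau_0h/\hbar}$, and

$$
\frac{\mathcal M^G}{\Delta E}\sim\big\langle e^{-\tau_0X}\big\rangle,\qquad X=\frac{h-\varepsilon_k}\hbar ,
$$

where the expectation is taken in $\xi_k$.

Put $y=\hbar^{1/3}s$ and $p_y=\hbar^{1/3}p_s$. The effective Planck constant is $\hbar^{1/3}$. The state $\xi_k$ becomes uniformly distributed on the circle $s^2+p_s^2=2$, with all moments bounded. Its eigenvalue equation reads

$$
X\xi_k=-W\xi_k,\qquad W=s^3+\hbar^{1/3}s^4 .
$$

Hence $\langle X\rangle\to0$ and $\langle X^2\rangle\to5/2$. Furthermore $X^2\xi_k=(W^2-[X,W])\xi_k$, with $[X,W]=-\tfrac i2(p_sW'+W'p_s)$, so $\langle X^4\rangle$ is bounded.

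By the Cauchy–Schwarz inequality, the probability that $|X|\ge1$ is at least $(\langle X^2\rangle-1)^2/\langle X^4\rangle$. This stays away from zero. The function $e^{-\tau_0X}-1+\tau_0X$ is nonnegative, and is bounded below by a positive constant on $|X|\ge1$. It follows that

$$
\liminf_{\hbar\to0}\ \mathcal M^G/\Delta E>1 .
$$

The Gaussian formula overestimates these splittings by a factor which does not tend to one. Eq. (19) still gives them with relative error $O(\hbar)$.

## 7 Conclusion

Once its sections are averaged, the non-central matrix element of CW has an error proportional to the splitting being calculated, apart from a term exponentially smaller than the mean. The reason is Assertion 1: no analytic correction to the amplitude can undo the cancellation that makes a state anti-scarred. This justifies the formula for almost all states of an ergodic well without a random-wave hypothesis. The Gaussian formula holds over the smaller range $|\log Y_n|=o(\hbar^{-1/3})$, and in general no further.

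The result has limits. The constant $c$ is not explicit, and for exponentially close levels only the sum of the splittings is determined. To evaluate a very small $\mathcal M_n$ in practice, one needs the wavefunction to a correspondingly high precision. Resonance widths, inversion symmetry and magnetic fields, which CW also discuss, are not covered by the proof.

## Appendix A: The Short-Time Kernel

Here we prove Eq. (13), using the standard device of optimally truncating an analytic WKB series [14].

Put the origin at $\gamma(0)$. Choose $R$ so that $V$ is holomorphic on the complex ball of radius $2R$, with $V>E$ and $V_f=0$ on the real ball. Let $|Z|\le R/4$ and $|q|\le R$, and let $\tau$ be small. The trajectory from $Z$ to $q$ is

$$
q(\tau')=Z+\frac{\tau'}\tau(q-Z)+O\big(\tau'(\tau-\tau')\big).
$$

If $|q|\le R'$, with $R/2\le R'\le R$, the whole trajectory therefore stays in the ball of radius $R'$.

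The amplitude $A_0=\sqrt{\det(-\Phi_{Zq})}=\tau^{-d/2}(1+O(\tau^2))$ solves $(\partial_\tau+\mathcal L)A_0=0$. Define $b_0=1$ and

$$
b_j(\tau,q)=\int_0^\tau\frac{\nabla^2(A_0b_{j-1})}{2A_0}\big(\tau',q(\tau')\big)\,d\tau' .
$$

Cauchy's inequalities on nested balls, with radii spaced by $R/4j$, give

$$
|b_j|\le(Cj^2\tau)^j/j!\le(C'j)^j\qquad\text{for }|q|\le3R/4 .
$$

Let $k=\lfloor1/(eC'\hbar)\rfloor$ and $A=A_0\sum_{j\le k}\hbar^jb_j$. Then $A=A_0(1+O(\hbar))$ uniformly in the complex domain. By Eq. (5), the kernel $G_\tau=(2\pi\hbar)^{-d/2}Ae^{-\Phi_\tau/\hbar}$ satisfies

$$
(\hbar\partial_\tau+H-E)G_\tau=O(e^{-c/\hbar})\,(\hbar\tau)^{-d/2}e^{-\Phi_\tau/\hbar}\qquad\text{for }|q|\le R/2 .
$$

Take $Z$ real with $|Z|\le R/8$. Let $\chi_0$ be a cutoff supported in $|q|\le R/2$ and equal to one for $|q|\le R/4$. The integral $\int\chi_0G_\tau u\,dq$ tends to $u(Z)$ as $\tau\to0$. Its $\tau$-derivative consists of the remainder above and of terms containing derivatives of $\chi_0$.

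The action is at least $|q-Z|^2/2\tau$, so the cutoff terms are negligible for $\tau\le\tau_1$ if $\tau_1$ is small. The action is also at least $D(Z)-D(q)$. For any small $\epsilon>0$ we therefore have

$$
\Phi_\tau\ge(1-\epsilon)\big(D(Z)-D(q)\big)+\epsilon|q-Z|^2/2\tau .
$$

Together with the pointwise Agmon bound, this controls the remainder uniformly down to $\tau=0$. Hence

$$
u(Z)=\int\chi_0\,G_{\tau_1}u\,dq+O\big(e^{-(D(Z)+c)/\hbar}\big).
$$

The same estimate holds after applying $\hbar\partial_{Z_1}$, which adds only an integrable factor $\tau^{-1/2}$. This derivative changes the amplitude to $pA+\hbar\partial_{Z_1}A=pA_0+O(\hbar)$.

It remains to shrink the cutoff. On the support of $\chi_0$, the function $\mathcal G$ of Eq. (12) is nonnegative. At a zero it is minimal in $(\tau,z)$, so $z=0$ and $\eta=\rho=0$. The trajectory is then $\gamma$ or its mirror image, and the mirror image has $\mathcal G>0$. Thus $\mathcal G$ vanishes only at the centre. We may therefore replace $\chi_0$ by $\chi_r$ at negligible cost, which gives Eq. (13).

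## Appendix B: The Agmon Distance near the Well

The behaviour of $D$ near a regular energy contour is well known [11,19], and we recall the argument.

The solution of $\ddot q=\nabla V$ released from rest at $q'\in\partial U$ is even in time. It is therefore a smooth function of $(q',t^2)$, of the form $q'+t^2\nabla V(q')/2+O(t^4)$. Thus $(q',t^2)$ are coordinates on a collar outside $U$.

The action along these trajectories is $t^3$ times a smooth positive function of these coordinates. It vanishes on $\partial U$, and its gradient is the velocity, of length $\sqrt{2(V-E)}$. No path to $U$ has smaller Agmon length, so this action equals $D$ near $U$. Hence

$$
D=f_+^{3/2},
$$

where $f$ is smooth and vanishes simply on $\partial U$. In particular $D=O\big((V-E)_+^{3/2}\big)$.

The function $f\mapsto f_+^{3/2}$ is convex and increasing. Therefore

$$
D(q)\ge D(\bar q)+\nabla D(\bar q)\cdot(q-\bar q)-Cf_+(\bar q)^{1/2}|q-\bar q|^2 .
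$$

At $\bar q=\gamma(\tau)$ we have $\nabla D=-\dot\gamma$ and $f^{1/2}=O(\tau_*-\tau)$. This is Eq. (14).

## References

1. S. C. Creagh and N. D. Whelan, *A matrix element for chaotic tunnelling rates and scarring intensities*, Ann. Phys. **272**, 196 (1999).
2. A. Auerbach and S. Kivelson, Nucl. Phys. B **257**, 799 (1985).
3. M. Wilkinson and J. H. Hannay, Physica D **27**, 201 (1987).
4. S. C. Creagh and N. D. Whelan, *The statistics of chaotic tunnelling*, arXiv:chao-dyn/9909046.
5. W. E. Bies, L. Kaplan and E. J. Heller, *Scarring effects on tunneling in chaotic double-well potentials*, arXiv:nlin/0007037.
6. S. C. Creagh, S.-Y. Lee and N. D. Whelan, *Scarring and the statistics of tunnelling*, arXiv:nlin/0107006.
7. C. S. Drew, S. C. Creagh and R. H. Tew, *Uniform approximation of barrier penetration in phase space*, arXiv:nlin/0506009.
8. B. Helffer and J. Sjöstrand, *Multiple wells in the semiclassical limit I*, Comm. Partial Differential Equations **9**, 337 (1984).
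9. A. Anikin and M. Rouleux, *Multidimensional tunneling between potential wells at non degenerate minima*, arXiv:1407.5292.
10. C. L. Fefferman, J. Shapiro and M. I. Weinstein, *Lower bounds on quantum tunneling for excited states*, arXiv:2506.12650.
11. A. Martinez, *Estimations de l'effet tunnel pour le double puits* I, J. Math. Pures Appl. **66**, 195 (1987); II, Bull. Soc. Math. France **116**, 199 (1988).
12. M. Dalla Venezia and A. Martinez, *Widths of highly excited shape resonances*, arXiv:1603.06791.
13. J. A. Toth and X. Wu, *Reverse Agmon estimates and nodal intersection bounds in forbidden regions*, arXiv:1804.06380.
14. J. Sjöstrand, *Singularités analytiques microlocales*, Astérisque **95** (1982).
15. M. Dimassi and J. Sjöstrand, *Spectral Asymptotics in the Semi-Classical Limit* (Cambridge University Press, 1999).
16. M. Zworski, *Semiclassical Analysis* (American Mathematical Society, 2012).
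17. C. Herring, Rev. Mod. Phys. **34**, 631 (1962).
18. J. Ralston, *Gaussian beams and the propagation of singularities*, MAA Studies in Mathematics **23**, 206 (1982).
19. B. Helffer and J. Sjöstrand, *Résonances en limite semi-classique*, Mém. Soc. Math. France **24/25** (1986).
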